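\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,lmodern,a4wide}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{hypo}[theo]{Hypothesis}
\newcommand{\rem}{\smallskip\noindent\textit{Remark:~}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\Zl}{\overline{\mathbb Z}_l}
\newcommand{\Fl}{\overline{\mathbb F}_l}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ob}{\overline{\mathcal O}_v}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
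\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\rb}{\overline\rho_{\mathfrak m}}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}

\title[Torsion in the cohomology of Kottwitz--Harris--Taylor varieties]
{On Boyer's vanishing theorem for Kottwitz--Harris--Taylor Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyer proved that the $\Zl$-cohomology of a Kottwitz--Harris--Taylor Shimura
variety, localised at a maximal ideal of the Hecke algebra which is generic at
one place, is torsion free and concentrated in the middle degree. We give a
short proof which uses only the smooth integral model at that place. It shows
that one explicit Hecke operator annihilates all the torsion, and all the
cohomology outside the middle degree. The ingredients are the Hasse invariant,
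a count of subspaces over a finite field, and the fact that a one-dimensional
formal group over $\overline\F_p$ has at most one subgroup scheme of each order.
\end{abstract}

\maketitle

\section*{Introduction}

The torsion-freeness theorem of Lan and Suh \cite{LS} for compact PEL Shimura
varieties requires a sufficiently regular weight, a large prime $l$ and a level
maximal at $l$. Without such conditions torsion does occur, and one tries to
remove it by localising at a maximal ideal $\fm$ of the Hecke algebra. Let $X_I$
be a Kottwitz--Harris--Taylor variety of level $I$ and dimension $d-1$ over a CM
field $F$, and let $V_{\xi,\Zl}$ be the local system attached to an irreducible
algebraic representation $\xi$. After work of Emerton and Gee \cite{EG}, Boyer
\cite{Boy} found two criteria in this setting. The main one concerns the Satake
parameters of $\fm$, and the other its Galois representation $\rb$. We reprove
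both, for every $l$, every $\xi$ and every level at $l$. The notation is fixed
in \ref{nota-spl} and \ref{nota-m}.

\begin{thmA}
Suppose that at some place $v\in\Spl(I)$, with residue field of cardinality
$q_v$, the Satake parameters $\alpha_1,\dots,\alpha_d\in\Fl$ of $\fm$ satisfy
$\alpha_i\neq q_v\alpha_j$ whenever $i\neq j$. Then
$H^i(X_{I,\bar\eta},V_{\xi,\Zl})_\fm$ is zero for $i\neq d-1$ and torsion free
for $i=d-1$.
\end{thmA}

\begin{thmB}
The same conclusion holds if the image of $\rb$ contains $SL_d(k)$ for a
subfield $k$ of $\Fl$.
\end{thmB}

\rem Theorem A is \cite[Th.~4.7]{Boy}. Boyer's Theorem B also assumes
$l\geq d+2$ and an upper bound on the image. Koshikawa observed that it follows
from Theorem A without these assumptions \cite[1.10, 1.12]{Kos20}.

\smallskip
Several proofs of Theorem A, or of close variants, are known.
\begin{itemize}
\item Boyer argues by induction on the Newton strata. He controls the Hecke
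action on their cohomology through the tower of Drinfeld levels at $v$, in which
the strata are parabolically induced, and through the computations of
\cite{Boy10}.
\item Caraiani and Scholze \cite{CS} use the Hodge--Tate period map and the
trace formula for Igusa varieties; see also the survey \cite{Car}.
\item Koshikawa \cite{Kos21} replaces the trace formula by the theory of Fargues
and Scholze, an approach continued in \cite{HL,DHKZ,Liu}. Yang and Zhu \cite{YZ}
use the unipotent categorical local Langlands correspondence.
\end{itemize}
The last two groups of methods apply to many more Shimura varieties. Ours is
special to the signature $(1,d-1)$, but it needs no automorphic or $p$-adic
representation theory, no Igusa variety, no Drinfeld level structure and no
$p$-adic analytic geometry. We write the spherical Hecke algebra at $v$ as a
ring of symmetric functions in $z_1,\dots,z_d$ and prove, in Theorem
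\ref{theo-ann}, that
\[
\Delta_v=\prod_{i\neq j}(z_i-q_vz_j)
\]
\emph{annihilates $H^i(X_{I,\bar\eta},V_{\xi,\Zl})$ for $i\neq d-1$, and its
torsion for $i=d-1$}. The hypothesis of Theorem A says exactly that
$\Delta_v\notin\fm$. There are three steps.
\begin{itemize}
\item The ordinary locus of the special fibre is affine. So below the middle
degree a class is determined by its restriction to the non-ordinary locus
(\S\ref{sec-geo}).
\item The Hecke translates of a point in characteristic zero are indexed by
lattices. If the point has non-ordinary reduction, so many translates have the
same reduction that their coefficients in $\Delta_v$ cancel (Lemmas
\ref{lem-rigid} and \ref{lem-count}).
\item Hecke correspondences remain finite on the integral model. Hence
$\Delta_v$ is induced by a morphism of sheaves, whose vanishing on the
non-ordinary locus can be tested on stalks (\S\ref{sec-corr}).
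\end{itemize}

The first step is Boyer's, and rests on Ito's Hasse invariants \cite{Ito}. The
idea that the non-ordinary strata carry only non-generic parameters is also
Boyer's. The two lemmas of the second step are classical in substance. One is
the rigidity of one-dimensional formal groups which underlies \cite{HT}, and the
other is a partial Satake transform, as in the proofs of congruence relations
\cite{Wed}. All of these are proved below. Up to a unit, $\Delta_v$ appears in
the work of A'Campo, Hevesi, Thorne and Whitmore \cite[\S2]{AHTW}. They show by
Koshikawa's method that an integer multiple of a product of such operators is
nilpotent below the middle degree for $U(n,n)$. Our contribution is the third
step. With it, the cohomology of the strata never has to be computed, or even
given a Hecke action, and one obtains annihilation by $\Delta_v$ itself.

Section \ref{sec-loc} also contains two complements which are not needed for
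Theorems A and B: Boyer's bound on the degrees for non-generic $\fm$
(Proposition \ref{prop-range}), and a variant of Theorem B under the hypothesis
of Emerton and Gee (Theorem \ref{theo-EG}). We use no result of \cite{Boy}.

\tableofcontents

\section{Geometry of Kottwitz--Harris--Taylor varieties}\label{sec-geo}

Let $F=F^+E$ be a CM field, where $E$ is imaginary quadratic. Let $B$ be a
central division algebra of dimension $d^2$ over $F$, and $G/\Q$ the unitary
similitude group attached to it in \cite[I.7]{HT}. Its signature is $(1,d-1)$ at
one real place of $F^+$ and $(0,d)$ at the others. We assume $d\geq2$, as there
is nothing to prove for $d=1$.

Let $v$ be a place of $F$ at which $B$ splits, and whose residue characteristic
$p\neq l$ splits as $uu^c$ in $E$, with $v\mid u$. The prime $p$ may ramify in
$F$. If $v=v_1,\dots,v_r$ are the places above $u$, then
\[
G(\Q_p)=\Q_p^\times\times GL_d(F_v)\times\prod_{i\geq2}(B_{v_i}^{op})^\times .
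\]

\begin{nota}\label{nota-spl}
For a compact open subgroup $I$ of $G(\mathbb A^\infty)$, let $\Spl(I)$ be the
set of such places $v$ at which $I$ is maximal. As in \cite[\S4]{Boy}, we take
this to mean that
\[
I=I^p\times\Z_p^\times\times GL_d(\cO_v)\times\prod_{i\geq2}I_{v_i},
\]
with $I^p$ small enough and each $I_{v_i}$ a principal congruence subgroup of
any level. This set contains all but finitely many places of degree one over
$\Q$.

We fix $v\in\Spl(I)$ and a uniformiser $\varpi$ of $\cO_v$, and put $q=q_v$. Let
$R\subset\Ob$ be the rings of integers of $F_v^{nr}\subset\overline F_v$, and
$\bar\kappa$ their residue field.
\end{nota}

We take the following facts from \cite[III.4]{HT}. The variety $X_I$ has a
smooth projective model $X$ over $\cO_v$, of relative dimension $d-1$. It
classifies, up to prime-to-$p$ isogeny, abelian schemes $A$ with an action of an
order of $B$, a prime-to-$p$ polarisation, and level structures away from $p$
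and at $v_2,\dots,v_r$. One has
\begin{equation}\label{eq-BT}
A[p^\infty]=\Gamma\times\Gamma^\vee,\qquad
\Gamma=A[u^\infty]=\cG^d\times\prod_{i\geq2}A[v_i^\infty].
\end{equation}
Here the $A[v_i^\infty]$ with $i\geq2$ are \'etale, and $\cG$ is a
Barsotti--Tate $\cO_v$-module of height $d$ and dimension one, with $\cO_v$
acting on its Lie algebra through the structure map. We write $X_{\bar\eta}$ and
$X_{\bar s}$ for the geometric fibres of $X$.

\begin{nota}
For $x\in X(\bar\kappa)$, let $h(x)\in\{1,\dots,d\}$ be the $\cO_v$-height of
the connected part of $\cG_x$. Let $X^{\geq h}$ (resp.\ $X^{=h}$) be the reduced
closed (resp.\ locally closed) subscheme of $X_{\bar s}$ where $h(x)\geq h$
(resp.\ $h(x)=h$).
\end{nota}

\rem the stratum $X^{=h}$ is smooth of pure dimension $d-h$
\cite[Cor.~III.4.4]{HT}. For Theorems A and B we need this only for the ordinary
locus $X^{=1}$, where it is obvious since $X^{=1}$ is open in $X_{\bar s}$.

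\begin{nota}
Throughout, $L$ is the local system on $X$ attached to a $\Z_l$-module of finite
cardinality with a continuous action of $I^p$. Its dual $L^\vee$ is of the same
kind. By smooth and proper base change we identify
\[
H^i(X_{\bar\eta},L)=H^i(X_R,L)=H^i(X_{\bar s},L).
\]
\end{nota}

\begin{lemm}[cf.\ \cite{Ito}]\label{lem-affine}
The strata $X^{=h}$ are affine.
\end{lemm}

\begin{proof}
We first check that the cotangent line $\omega$ of $\cG$ is ample on
$X_{\bar s}$. The Hodge line bundle $\det\omega_A$ is ample, as it is on any
proper scheme which is quasi-finite over the moduli of polarised abelian
varieties \cite[Ch.~IX]{MB}. Let $D$ be the summand of
$H^1_{dR}(A/X_{\bar s})$ cut out by $u$. Its Hodge filtration has graded pieces
$\omega_\Gamma=\omega^{\oplus d}$ and $\omega_{\Gamma^\vee}^\vee$. The graded
pieces of its conjugate filtration are their Frobenius pull-backs. Thus
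$\det D\simeq(\det D)^{p}$, so $\det D$ is torsion. Since
\[
\det\omega_A=\det\omega_\Gamma\otimes\det\omega_{\Gamma^\vee}
\simeq\omega^{2d}\otimes(\det D)^{-1},
\]
the bundle $\omega$ is ample.

Let $w$ be a local coordinate on the formal group of $\cG$. At a point $x$, the
series $[\varpi](w)$ has order $q^{h(x)}$. On the reduced scheme $X^{\geq h}$ we
therefore have $[\varpi](w)=c\,w^{q^h}+\cdots$, and $c$ defines a global section
of $\omega^{q^h-1}$. Its non-vanishing locus is $X^{=h}$, which is thus affine.
\end{proof}

\begin{prop}\label{prop-lef}
For $i\leq d-h$, the restriction $H^i(X_{\bar s},L)\to H^i(X^{\geq h},L)$ is
injective.
\end{prop}

\begin{proof}
Let $1\leq j<h$. As $X^{=j}$ is smooth and affine of dimension $d-j>i$, Artin's
vanishing theorem and Poincar\'e duality give $H^i_c(X^{=j},L)=0$. So
$H^i(X^{\geq j},L)\to H^i(X^{\geq j+1},L)$ is injective.
\end{proof}

We now turn to isogenies. Let $x$ be a point of $X$ over $\Ob$ or over
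$\bar\kappa$, and $f:\cG_x\to\cG'$ a quasi-isogeny of one-dimensional
Barsotti--Tate $\cO_v$-modules. Put $f_\Gamma=f^d\times\mathrm{id}$ in the
decomposition \eqref{eq-BT}. There is a unique $p$-power quasi-isogeny
$A_x\to A'$ inducing $f_\Gamma\times(f_\Gamma^\vee)^{-1}$ on $p$-divisible
groups. Transporting the action, the polarisation and the level structures along
it gives a point $x_f$ of $X$. The construction is equivariant in the tower
obtained by shrinking $I^p$, so it also gives an isomorphism
$\iota_f:L_{x_f}\simeq L_x$. The pair $(x_f,\iota_f)$ depends only on $x$ and
the isomorphism class of $(\cG',f)$, and its formation commutes with reduction
from $\Ob$ to $\bar\kappa$.

\begin{nota}\label{nota-lift}
Let $x\in X(\bar\kappa)$ and choose a lift $y\in X(\Ob)$. Let $\Lambda_0$ be the
Tate module of $\cG_y$ and $\cV=\Lambda_0[1/\varpi]$. Let $\cW\subset\cV$ be the
rational Tate module of the connected part of $\cG_y$, so that
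$\dim_{F_v}\cW=h(x)$.

Each $\cO_v$-lattice $\Lambda\subset\cV$ gives a quasi-isogeny
$f_\Lambda:\cG_y\to\cG_\Lambda$ which identifies $\Lambda$ with the Tate module
of $\cG_\Lambda$. Explicitly, if $\varpi^n\Lambda_0\subset\Lambda$, then
$\varpi^nf_\Lambda$ is the quotient by the schematic closure of
$\varpi^{-n}\Lambda/\Lambda_0$. We write $y_\Lambda$ for the resulting point of
$X(\Ob)$, $x_\Lambda$ for its reduction, and
$\iota_\Lambda:L_{x_\Lambda}\simeq L_x$ for the associated isomorphism.
\end{nota}

\begin{lemm}\label{lem-rigid}
\leavevmode
\begin{itemize}
\item[(i)] For fixed $x$ and $n$, the points $x_\Lambda$ with
$\varpi^n\Lambda_0\subset\Lambda\subset\varpi^{-n}\Lambda_0$ lie in a finite set
which does not depend on $y$.
\item[(ii)] For fixed $y$, the pair $(x_\Lambda,\iota_\Lambda)$ depends only on
the volume of $\Lambda\cap\cW$ in $\cW$ and on the image of $\Lambda$ in
$\cV/\cW$.
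\end{itemize}
\end{lemm}

\begin{proof}
Over $\bar\kappa$, finite commutative group schemes and $p$-divisible groups
split functorially into a connected part and an \'etale part. Moreover a
one-dimensional formal group has at most one subgroup scheme of order $m$,
because $(w^m)$ is the only ideal of colength $m$ in $\bar\kappa[[w]]$.

It follows that $\cG_x[\varpi^{2n}]$ has finitely many subgroup schemes. The
kernel of the reduction of $\varpi^nf_\Lambda$ is one of them, and it determines
$x_\Lambda$. This proves (i).

For (ii), note that $\Lambda\cap\cW$ and the image of $\Lambda$ in $\cV/\cW$ are
the Tate modules of the connected part and of the \'etale quotient of
$\cG_\Lambda$. Suppose $\Lambda'$ has the same two invariants as $\Lambda$. The
reduction of $f_{\Lambda'}f_\Lambda^{-1}$ is then the product of an isomorphism
of \'etale groups and a quasi-isogeny $g$ of degree one between one-dimensional
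formal groups. For large $m$, the isogenies $p^mg$ and $p^m$ have the same
degree, hence the same kernel. So $g$ is an isomorphism, and the reductions of
$(\cG_\Lambda,f_\Lambda)$ and $(\cG_{\Lambda'},f_{\Lambda'})$ are isomorphic.
\end{proof}

\section{Hecke operators on lattices}\label{sec-hecke}

Put $K=GL_d(\cO_v)$, and let $\cH$ be the Hecke algebra of $(GL_d(F_v),K)$ over
$\Z[1/p]$. Let $T_i=T_{v,i}$ be the double coset of
$\mathrm{diag}(\varpi,\dots,\varpi,1,\dots,1)$, where $\varpi$ occurs $i$ times.
Recall that $T_1,\dots,T_d$ commute, are algebraically independent, and generate
$\cH$ together with $T_d^{-1}$ \cite[Ch.~V]{Mac}. Put $t_i=q^{i(i-1)/2}T_i$. We
identify $\cH$ with the ring of symmetric Laurent polynomials in
$z_1,\dots,z_d$ by writing the Hecke polynomial as
\[
P_v(Y)=\sum_{i=0}^d(-1)^it_iY^{d-i}=\prod_{j=1}^d(Y-z_j).
\]

\begin{defi}\label{defi-a}
For $1\leq h\leq d$, let $\fa_h\subset\cH$ be the kernel of the substitution
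\[
(z_1,\dots,z_h)\longmapsto(q^{d-1}U,q^{d-2}U,\dots,q^{d-h}U),
\]
where $U$ is an indeterminate and $z_{h+1},\dots,z_d$ are left unchanged.
\end{defi}

Clearly $\fa_h\subset\fa_{h+1}$. The element
$\Delta_v=\prod_{i\neq j}(z_i-qz_j)$ of $\Z[T_1,\dots,T_d]$ lies in $\fa_2$.

\rem the involution $T\mapsto T^\vee$ induced by $g\mapsto g^{-1}$ sends $T_i$
to $T_{d-i}T_d^{-1}$, hence $t_i$ to $q^{i(d-1)}t_{d-i}t_d^{-1}$. It is
therefore given by $z_j\mapsto q^{d-1}z_j^{-1}$. This takes a geometric
progression of ratio $q$ to another one, written in reverse order, so
\begin{equation}\label{eq-dual}
\fa_h^\vee=\fa_h .
\end{equation}

Let $\cV$ be an $F_v$-vector space of dimension $d$ and $M$ a $\Z[1/p]$-module.
The algebra $\cH$ acts on $M$-valued functions of lattices $\Lambda\subset\cV$
by
\[
(T\phi)(\Lambda)=\sum_{\Lambda'}T(\Lambda,\Lambda')\,\phi(\Lambda'),
\]
where $T(\Lambda,\Lambda')$ is the value of $T$ on the relative position of the
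two lattices. For $T_i$ this is the sum over the $\Lambda'$ of colength $i$ in
$\Lambda$ which contain $\varpi\Lambda$.

\begin{nota}
Let $\cW\subset\cV$ be a subspace of dimension $h\geq1$. For a lattice
$\Lambda$, let $\overline\Lambda$ be its image in $\cV/\cW$, and let
$q^{-n(\Lambda)}$ be the volume of $\Lambda\cap\cW$ relative to a fixed lattice
of $\cW$. Let $\cF(\cW,M)$ be the module of $M$-valued functions of the form
$\phi(\Lambda)=\psi(n(\Lambda),\overline\Lambda)$.
\end{nota}

Every pair $(n,\overline\Lambda)$ occurs, so $\phi$ determines $\psi$. The Hecke
algebra $\cH'$ of $GL_{d-h}$ therefore acts on $\cF(\cW,M)$ through the variable
$\overline\Lambda$. We write $T'_b$, $t'_b$ and $P'_v$ for its generators and its
Hecke polynomial. It commutes with the shift $U$ defined by
$(U\psi)(n,\overline\Lambda)=\psi(n+1,\overline\Lambda)$.

\begin{lemm}\label{lem-count}
The module $\cF(\cW,M)$ is stable under $\cH$, and on it
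\begin{equation}\label{eq-fact}
P_v(Y)=(Y-q^{d-1}U)\cdots(Y-q^{d-h}U)\,P'_v(Y).
\end{equation}
In particular it is annihilated by $\fa_h$.
\end{lemm}

\begin{proof}
The lattices $\Lambda'$ occurring in $(T_i\phi)(\Lambda)$ correspond to the
subspaces $N$ of codimension $i$ in $\Lambda/\varpi\Lambda$. Let $W$ be the
image of $\Lambda\cap\cW$ in $\Lambda/\varpi\Lambda$, which has dimension $h$.
Let $a$ be the codimension of $N\cap W$ in $W$. The image $\overline N$ of $N$
in $\overline\Lambda/\varpi\overline\Lambda$ then has codimension $b=i-a$. We
have $n(\Lambda')=n(\Lambda)+a$, and $\overline{\Lambda'}$ is the preimage of
$\overline N$ in $\overline\Lambda$.

Fix $a$ and $\overline N$. The number of choices for $N\cap W$ is the Gaussian
binomial coefficient $\binom ha_q$. For each choice, the possible $N$ form a
torsor under $\mathrm{Hom}(\overline N,W/(N\cap W))$, which has $q^{a(d-h-b)}$
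elements. Hence
\[
T_i=\sum_{a+b=i}\binom ha_q\,q^{a(d-h-b)}\,U^aT'_b,
\quad\text{that is,}\quad
t_i=\sum_{a+b=i}q^{a(a-1)/2}\binom ha_q\,(q^{d-h}U)^a\,t'_b .
\]
Since $q^{a(a-1)/2}\binom ha_q$ is the $a$-th elementary symmetric function of
$1,q,\dots,q^{h-1}$, this is \eqref{eq-fact}. So $\cH$ acts through the
substitution $\cH\to\cH'[U^{\pm1}]$ of Definition \ref{defi-a}, whose kernel is
$\fa_h$.
\end{proof}

\rem for $d=2$ one finds $\Delta_v=q\bigl((q+1)^2T_2-T_1^2\bigr)$. Lemmas
\ref{lem-rigid} and \ref{lem-count} then reflect the familiar fact that the
$q+1$ isogenies of degree $q$ from a lift of a supersingular point all have the
same reduction.

\section{Specialisation of Hecke correspondences}\label{sec-corr}

Let $j:X_\eta\hookrightarrow X_R$ be the generic fibre of $X_R$. We recall how a
double coset $KgK$ acts on $H^i(X_{\bar\eta},L)$. It defines two finite \'etale
maps $p_1,p_2:Y_g\to X_\eta$ and an isomorphism $p_2^*L\simeq p_1^*L$, and it
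acts by $p_2^*$ followed by the trace of $p_1$. In Notation \ref{nota-lift}, the
fibre of $p_1$ above the generic point of $y$ is the set of lattices $\Lambda$
in position $g$ relative to $\Lambda_0$. The map $p_2$ sends $\Lambda$ to the
generic point of $y_\Lambda$, and the isomorphism of stalks is $\iota_\Lambda$.
Here we use that $L$ is constant along any $\Ob$-point.

\rem the opposite convention for Hecke operators replaces $T$ by $T^\vee$. By
\eqref{eq-dual}, this does not affect any statement about $\fa_h$.

\begin{nota}
For $T\in\cH$, let $C\subset X_R\times_RX_R$ be the reduced closure of the union
of the images $(p_1,p_2)(Y_g)$, for $KgK$ in the support of $T$. Let
$a,b:C\to X_R$ be the two projections.
\end{nota}

\begin{lemm}\label{lem-finite}
The morphism $a$ is finite.
\end{lemm}

\begin{proof}
The scheme $C$ is flat over $R$, so any $(x,x')\in C(\bar\kappa)$ lifts to
$C(\Ob)$. Such a lift has the form $(y,y_\Lambda)$ with
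$\varpi^n\Lambda_0\subset\Lambda\subset\varpi^{-n}\Lambda_0$, where $n$ depends
only on $T$. By Lemma \ref{lem-rigid}(i), a given $x$ admits only finitely many
$x'$. The closed points of $X_R$ all lie in the special fibre. So the proper
morphism $a$ has finite fibres over all closed points, and is therefore finite.
\end{proof}

For $x\in X(\bar\kappa)$ we thus have
$(a_*b^*L)_x=\bigoplus_{(x,x')\in C(\bar\kappa)}L_{x'}$. Given an element $s$ of
this stalk, write $s(x')$ for its components, and put $s(x')=0$ if
$(x,x')\notin C$. After choosing a lift $y$ of $x$, define
\[
\phi_s(\Lambda)=\iota_\Lambda\bigl(s(x_\Lambda)\bigr)\in L_x .
\]
By Lemma \ref{lem-rigid}(ii), the function $\phi_s$ belongs to $\cF(\cW,L_x)$.

\begin{lemm}\label{lem-stalk}
There is a morphism of sheaves $\tau:a_*b^*L\to L$ on $X_R$ such that $T$ acts
on cohomology as the composite
\[
H^i(X_R,L)\xrightarrow{\ b^*\ }H^i(C,b^*L)=H^i(X_R,a_*b^*L)
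\xrightarrow{\ \tau\ }H^i(X_R,L),
\]
and whose stalk at $x\in X(\bar\kappa)$ is given by
$\tau_x(s)=(T\phi_s)(\Lambda_0)$.
\end{lemm}

\begin{proof}
Over $X_\eta$, let $\tau$ be the sum over double cosets, with coefficients
$T(g)$, of the maps
\[
a_*b^*L\longrightarrow p_{1*}p_2^*L\simeq p_{1*}p_1^*L
\xrightarrow{\ \mathrm{tr}\ }L .
\]
Since $X_R$ is normal and $L$ is locally constant, we have $L=j_*j^*L$. By
adjunction $\tau$ extends uniquely to $X_R$. The middle equality in the
statement holds because $a$ is finite. The composite is compatible with
pull-back to $X_{\bar\eta}$, where it is $T$ by definition.

To compute the stalk, pull back along $y$. As $\Ob$ is strictly henselian,
$C\times_{a,y}\Spec\Ob$ is a disjoint union of strictly local schemes, indexed
by the points $(x,x')$ of $C$. So $s$ extends uniquely to a section $\tilde s$
of $b^*L$ on this scheme, and the value of $\tilde s$ along $(y,y_\Lambda)$ is
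$s(x_\Lambda)$. Now $\tau(\tilde s)$ is a section of the constant sheaf $y^*L$.
Its value at the closed point is $\tau_x(s)$. The trace of a finite \'etale map
is the sum over the fibre, so its value at the generic point is
$\sum_\Lambda T(\Lambda_0,\Lambda)\,\iota_\Lambda(s(x_\Lambda))
=(T\phi_s)(\Lambda_0)$.
\end{proof}

\begin{prop}\label{prop-zero}
If $T\in\fa_h$, then for every $i$ the composite
\[
H^i(X_{\bar s},L)\xrightarrow{\ T\ }H^i(X_{\bar s},L)\longrightarrow
H^i(X^{\geq h},L)
\]
is zero.
\end{prop}

\begin{proof}
Let $x\in X^{\geq h}(\bar\kappa)$. Then $T\in\fa_{h(x)}$, so $T\phi_s=0$ for all
$s$ by Lemma \ref{lem-count}, and $\tau_x=0$ by Lemma \ref{lem-stalk}. A
morphism of constructible sheaves on a $\bar\kappa$-variety which vanishes at
all closed points is zero. Hence $\tau|_{X^{\geq h}}=0$. The composite in the
statement factors through the map induced by $\tau|_{X^{\geq h}}$ on $H^i$.
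\end{proof}

\section{Localised cohomology}\label{sec-loc}

Let $\cO$ be the ring of integers of a finite extension of $\Q_l$ over which
$\xi$ is defined, and $\lambda$ a uniformiser. An $I$-stable lattice in $\xi$
gives local systems $V_{\xi,\cO/\lambda^n}$, which are among the $L$ considered
above. By definition,
\[
H^i(X_{\bar\eta},V_{\xi,\cO})=\varprojlim_nH^i(X_{\bar\eta},V_{\xi,\cO/\lambda^n}),
\qquad
H^i(X_{\bar\eta},V_{\xi,\Zl})=H^i(X_{\bar\eta},V_{\xi,\cO})\otimes_\cO\Zl .
\]

\begin{nota}\label{nota-m}
Let $\T_I=\Zl[T_{v,i}:v\in\Spl(I),\ 1\leq i\leq d]$, and let $\fm$ be a maximal
ideal of $\T_I$ with residue field $\Fl$. Let $P_{\fm,v}\in\Fl[Y]$ be the
reduction of $P_v$. Its $d$ roots, counted with multiplicity, are the
\emph{Satake parameters} of $\fm$ at $v$.

In statements which mention it, $\rb:G_F\to GL_d(\Fl)$ is a continuous
representation such that $\rb(\Frob_v)$ has characteristic polynomial
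$P_{\fm,v}$ for almost all $v\in\Spl(I)$. We take $\Frob_v$ to be geometric. The
other choice replaces $\rb$ by its dual and changes none of our hypotheses.
\end{nota}

\begin{theo}\label{theo-ann}
Let $2\leq h\leq d$. The ideal $\fa_h$ annihilates
\begin{itemize}
\item[(i)] $H^i(X_{\bar\eta},L)$ and $H^i(X_{\bar\eta},V_{\xi,\Zl})$ whenever
$|i-(d-1)|\geq h-1$;
\item[(ii)] the torsion of $H^{d-h+1}(X_{\bar\eta},V_{\xi,\Zl})$.
\end{itemize}
In particular, $\Delta_v$ annihilates $H^i(X_{\bar\eta},V_{\xi,\Zl})$ for
$i\neq d-1$, and its torsion for $i=d-1$.
\end{theo}

\begin{proof}
Let $T\in\fa_h$. For $i\leq d-h$, it kills $H^i(X_{\bar\eta},L)$ by Propositions
\ref{prop-lef} and \ref{prop-zero}. For $i\geq d+h-2$, the transpose of $T$
under Poincar\'e duality is $T^\vee$ acting on
$H^{2d-2-i}(X_{\bar\eta},L^\vee)$, which is zero by \eqref{eq-dual} and the
first case. Passing to the limit gives (i) for $V_{\xi,\cO}$. The
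$\lambda^n$-torsion of $H^{d-h+1}(X_{\bar\eta},V_{\xi,\cO})$ is a
Hecke-equivariant quotient of $H^{d-h}(X_{\bar\eta},V_{\xi,\cO/\lambda^n})$,
which gives (ii) for $V_{\xi,\cO}$. Both assertions persist under the flat
extension $\cO\to\Zl$. The last one is the case $h=2$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The image of $\Delta_v$ in $\T_I/\fm$ is
$\prod_{i\neq j}(\alpha_i-q_v\alpha_j)\neq0$. So the modules annihilated by
$\Delta_v$ in Theorem \ref{theo-ann} vanish after localisation at $\fm$.
\end{proof}

The other values of $h$ give the bound of \cite[Prop.~4.10]{Boy}.

\begin{prop}\label{prop-range}
Let $r$ be the greatest length of a sub-multiset of the form
$\{\alpha,q\alpha,\dots,q^{r-1}\alpha\}$ in the Satake parameters of $\fm$ at
$v$. Then $H^i(X_{\bar\eta},V_{\xi,\Zl})_\fm$ is zero for $|i-(d-1)|\geq r$ and
torsion free for $i=d-r$.
\end{prop}

\begin{proof}
The case $r=d$ is trivial. Otherwise put $h=r+1$ and
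$\cH^+=\Z[1/p][T_1,\dots,T_d]$. The substitution of Definition \ref{defi-a}
gives a finite ring map $\cH^+\to\Z[1/p][U,z_{h+1},\dots,z_d]$ with kernel
$\fa_h\cap\cH^+$. If this kernel lay in $\fm$, the character $\cH^+\to\Fl$
defined by $\fm$ would extend to the target. The Satake parameters would then
contain a progression of length $h$, contrary to the definition of $r$. So some
element of $\fa_h\cap\cH^+$ lies outside $\fm$, and Theorem \ref{theo-ann}
applies.
\end{proof}

\begin{proof}[Proof of Theorem B, after \cite{Kos20}]
The subgroup $\rb(G_{F(\zeta_l)})$ is normal in $\rb(G_F)$, of index prime to
$l$. It therefore contains $SL_d(\F_l)$, which is generated by elements of order
$l$. The elements of norm one in $\F_{l^d}^\times$ form a cyclic group of order
$(l^d-1)/(l-1)>l^{d-1}$, so a generator lies in no proper subfield.
Multiplication by it is an element of $SL_d(\F_l)$ with $d$ distinct
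eigenvalues. By Chebotarev's theorem there is then a place $v\in\Spl(I)$ with
$q_v\equiv1\bmod l$ at which the Satake parameters of $\fm$ are distinct.
Theorem A applies at $v$.
\end{proof}

This completes the proofs of the two main theorems. We end by bringing Frobenius
into the same argument, in order to treat the following hypothesis from
\cite{EG}.

\begin{hypo}\label{hypo-EG}
Let $\theta$ be an irreducible continuous $\Fl$-representation of $G_F$ such
that, for all $g\in G_F$, the characteristic polynomial of $\rb(g)$ annihilates
$\theta(g)$. Then $\theta\simeq\rb$.
\end{hypo}

As pointed out in \cite[\S2.2]{Kos20}, the Galois action must first be twisted.
Let $N$ be a sufficiently divisible multiple of $l$. For an ideal $\fb$ of
$\cO_E$ prime to $N$, the operation $\langle\fb\rangle:A\mapsto A/A[\fb]$ is the
action on $(X,L)$ of an id\`ele of the central torus $E^\times\subset G$. It
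depends only on the ray class of $\fb$ modulo $N$, and on cohomology it commutes
with $G_F$ and with the Hecke operators. By class field theory there is a
continuous homomorphism $\chi$ from $G_F$ to this ray class group which sends
$\Frob_v$ to the class of $\fb_v=(\mathrm N_{F/E}v)^c$ for $v\nmid N$. We let
$G_F$ act on $H^i(X_{\bar\eta},L)$ by
$\sigma(g)=g\circ(\langle\chi(g)\rangle^*)^{-1}$.

The next result is a double congruence relation. Its consequence for eigenvalues
is due to Boyer, cf.\ \cite[Th.~1.3]{Kos20}.

\begin{prop}\label{prop-frob}
Let $v\in\Spl(I)$ be prime to $N$, and let $i<d-1$. Then for $e=1$ and $e=2$,
\[
P_v\bigl(q^{d-e}\sigma(\Frob_v)^{-1}\bigr)=0\quad\text{on }H^i(X_{\bar\eta},L).
\]
\end{prop}

\begin{proof}
We have $\sigma(\Frob_v)=\Phi^*$, where $\Phi$ is the $q$-Frobenius endomorphism
of $(X_{\bar s},L)$ followed by $\langle\fb_v\rangle^{-1}$. Let
$f:\cG_x\to\cG_x^{(q)}$ be the Frobenius isogeny. In terms of \eqref{eq-BT}, the
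Frobenius $A_x\to A_x^{(q)}$ induces $f_\Gamma\times q(f_\Gamma^\vee)^{-1}$,
while $A[\fb_v]=\Gamma^\vee[q]$. So $\Phi(x)=x_f$, with $\iota_f$ as the
isomorphism of stalks. The kernel of $f$ is the unique connected subgroup of
order $q$. Hence $\Phi^k(x_\Lambda)=x_{\Lambda'}$, compatibly with the stalks,
for any $\Lambda'\supset\Lambda$ with $\overline{\Lambda'}=\overline\Lambda$ and
$n(\Lambda')=n(\Lambda)-k$.

We must show that $Q=\sum_k(-1)^kq^{(d-e)(d-k)}\,t_k\circ(\Phi^*)^k$ is zero.
Let $(C_k,a_k,b_k,\tau_k)$ be the special fibres of the data attached to $t_k$
in \S\ref{sec-corr}. Let $C'\subset X_{\bar s}\times X_{\bar s}$ be the union of
the images of the maps $(a_k,\Phi^kb_k)$, with projections $a'$ and $b'$. Then
$a'$ is finite, and $Q$ is induced by the corresponding linear combination
$\tau'$ of the maps
\[
a'_*b'^*L\longrightarrow a_{k*}b_k^*(\Phi^k)^*L\simeq a_{k*}b_k^*L
\xrightarrow{\ \tau_k\ }L .
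\]
By Lemma \ref{lem-stalk} and the first paragraph,
\[
\tau'_x(s)=\sum_k(-1)^kq^{(d-e)(d-k)}(t_kU^{-k}\phi_s)(\Lambda_0)
=\bigl(U^{-d}P_v(q^{d-e}U)\phi_s\bigr)(\Lambda_0).
\]
By \eqref{eq-fact} this vanishes when $h(x)\geq2$. As in Proposition
\ref{prop-zero}, the image of $Q$ restricts to zero on $X^{\geq2}$, and
Proposition \ref{prop-lef} gives $Q=0$.
\end{proof}

\begin{theo}\label{theo-EG}
Suppose that $\rb$ satisfies Hypothesis \ref{hypo-EG} and is not isomorphic to
its cyclotomic twist $\rb(1)$. Then the conclusion of Theorem A holds.
\end{theo}

\rem by comparing determinants, the second condition holds whenever
$[F(\zeta_l):F]$ does not divide $d$. In \cite[Th.~4.18]{Boy} the condition is
written $l\geq d+2$. The proof there uses a place $v$ with $q_v$ of order $>d$
modulo $l$, which exists only if $[F(\zeta_l):F]>d$. So Theorem \ref{theo-EG}
covers every case to which that proof applies. Beyond Theorem A, we make no
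claim when $\rb\simeq\rb(1)$.

\begin{proof}
We show that $(H^i(X_{\bar\eta},L)\otimes_{\F_l}\Fl)_\fm=0$ for $i\neq d-1$ and
all $L$ killed by $l$. The theorem then follows from Nakayama's lemma and the
long exact sequence for multiplication by $\lambda$ on $V_{\xi,\cO}$.
Poincar\'e duality replaces $\rb$ by $\rb^\vee(1-d)$, which satisfies the same
two conditions, so we may assume $i<d-1$.

If the localisation is non-zero, the subspace killed by $\fm$ contains an
irreducible subrepresentation $\sigma_0$ of $\sigma$. For $e=1,2$, put
$\theta_e=\sigma_0^\vee(e-d)$. By Proposition \ref{prop-frob},
$P_{\fm,v}(\theta_e(\Frob_v))=0$ for almost all $v\in\Spl(I)$. Chebotarev's
theorem and Hypothesis \ref{hypo-EG} give $\theta_1\simeq\rb\simeq\theta_2$.
Since $\theta_2=\theta_1(1)$, this is a contradiction.
\end{proof}

\end{document}
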